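\documentclass[3p]{elsarticle}
\usepackage{amsmath,amssymb,amsthm,bm,dsfont}
\usepackage[colorlinks]{hyperref}
\usepackage{appendix}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathds{1}}
\newcommand{\mean}[1]{\langle #1\rangle_\Omega}

\begin{document}

\begin{frontmatter}
\title{Optimal time scales for the shadow limit of reaction-diffusion-ODE systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A reaction-diffusion-ODE system with one large diffusion coefficient $1/\eps$ is approximated by its shadow system. We determine for how long, and how accurately, the approximation holds in the uniform norm if the linearized shadow system is uniformly stable in $L^p$ for a single exponent $1\le p\le\infty$. If the stability is exponential, the error is of order $\eps$ for all times, whatever the value of $p$. Otherwise the time scale of validity is $\eps^{-1/2}$, $\eps^{-1/3}$, $\eps^{-1/3}$ with a logarithmic correction, or $\eps^{-2p/(4p+n)}$, depending on $p$, on the space dimension $n$ and on which components diffuse. In each case and on every domain, we construct a model which attains the error bound and blows up on this time scale. The results improve theorems of Kowall, Marciniak-Czochra and Mikeli\'c and remove their restriction $p>n/2$. We also prove that stability of the linearized shadow system implies stability of its ODE subsystem, a question left open in their work.
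\end{abstract}
\end{frontmatter}

\section{Introduction}

If one species of a reaction-diffusion model spreads much faster than the others, it is natural to replace it by a function of time alone. This reduction, the \emph{shadow limit}, goes back to \cite{Keener,Nishiura,HaleSakamoto} and is a standard tool in the study of pattern formation. It is also used for models in which some species do not move \cite{MHKS,MM}. The equations for these species have no smoothing effect, and stable patterns may be discontinuous \cite{CKMS}.

Let $\Omega\subset\R^n$ be a bounded Lipschitz domain, $\Omega_T=\Omega\times(0,T)$, and $\mathbf D=\mathrm{diag}(D_1,\dots,D_m)$ with $D_i\ge0$. For small $\eps>0$ we study
\begin{equation}\label{full}
\begin{aligned}
\partial_t\mathbf u_\eps-\mathbf D\Delta\mathbf u_\eps&=\mathbf f(\mathbf u_\eps,v_\eps,x,t)\quad\text{in }\Omega_T,&\qquad \mathbf u_\eps(\cdot,0)&=\mathbf u^0,\\
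\partial_t v_\eps-\eps^{-1}\Delta v_\eps&=g(\mathbf u_\eps,v_\eps,x,t)\quad\text{in }\Omega_T,& v_\eps(\cdot,0)&=v^0.
\end{aligned}
\end{equation}
Throughout the paper, every diffusing component carries homogeneous Neumann boundary conditions. With the notation $\mean z=|\Omega|^{-1}\int_\Omega z\dd x$, the shadow system is
\begin{equation}\label{shadow}
\begin{aligned}
\partial_t\mathbf u-\mathbf D\Delta\mathbf u&=\mathbf f(\mathbf u,v,x,t),&\qquad \mathbf u(\cdot,0)&=\mathbf u^0,\\
v'(t)&=\mean{g(\mathbf u(\cdot,t),v(t),\cdot,t)},& v(0)&=\mean{v^0}.
\end{aligned}
\end{equation}

Convergence as $\eps\to0$ on a fixed time interval is known, see \cite{BobrowskiKunze,MHKS,MM}. For large times the two systems can behave very differently \cite{LiNi}. Uniform estimates on intervals of length $\eps^{-\ell}$ were obtained by Kowall, Marciniak-Czochra and Mikeli\'c, first for linear systems \cite{KMMlinear} and then for the general problem \eqref{full} in \cite{KMM}; see also the thesis \cite{Kowall}. The central hypothesis of \cite{KMM} is uniform stability in $L^p$ of the linearization of \eqref{shadow}. For $p=\infty$, their argument covers all $\ell<1/2$, and it covers all times if the stability is exponential. For finite $p$, they require $p>n/2$ and a separate stability condition on the non-diffusing components. The argument then reaches exponents $\ell<1/6$, or $\ell<1/4$ under exponential stability.

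In this paper we find the optimal result under the stability hypothesis of \cite{KMM}, for every $1\le p\le\infty$ and without the separate condition. Exponential stability in any one space $L^p$ gives a global error estimate of order $\eps$. Under uniform stability alone, we identify a time scale $T_\eps$ such that convergence on $(0,T(\eps))$ holds for all admissible systems if and only if $T(\eps)=o(T_\eps)$. Up to that scale we obtain the exact order of the largest possible error.

Section \ref{sec:main} contains the assumptions and the results. Mild solutions and the mean value correction are recalled in Section \ref{sec:prelim}. In Section \ref{sec:conv} we derive the error estimates from a linear stability theorem, which is proved independently in Section \ref{sec:stab}. The models showing optimality are constructed in Section \ref{sec:models}. The Appendix collects the heat kernel bounds that we use.

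\section{Main results}\label{sec:main}

We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. The norm of a vector-valued function is the sum of the norms of its components. In particular,
\[
X_q=L^q(\Omega)^m\times\R,\qquad \|\bm\xi\|_q=\sum_{i=1}^m\|\xi_i\|_q+|\xi_{m+1}|.
\]
Positive constants $c,C$ may change from line to line. Unless stated otherwise, they depend neither on $\eps$ nor on time. We write $a\asymp b$ if $cb\le a\le Cb$. As in \cite{KMM}, the error is measured by
\[
\mathcal E_\eps(T)=\|\mathbf u_\eps-\mathbf u\|_{L^\infty(\Omega_T)}+\|v_\eps-v-\psi_\eps\|_{L^\infty(\Omega_T)}.
\]
The mean value correction $\psi_\eps$, defined in \eqref{psi}, is of order $\eps$ outside an initial layer. We denote by $T_{\max}(\eps)$ the maximal existence time for \eqref{full}, and set $\mathcal E_\eps(T)=\infty$ if the solution blows up by time $T$.

\subsection*{Main assumptions and approach}

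\begin{assumption}[Nonlinearity]\label{A1}
The function $\mathbf h=(\mathbf f,g)$ is measurable in $(x,t)$ and of class $C^1$ in $(\mathbf u,v)$, with Jacobian $\nabla\mathbf h$. For every ball $B\subset\R^{m+1}$, the function $\mathbf f$ is bounded on $B\times\Omega_T$ for each finite $T$, the functions $g$ and $\nabla\mathbf h$ are bounded on $B\times\Omega\times[0,\infty)$, and $\nabla\mathbf h$ is Lipschitz continuous on $B$, uniformly in $(x,t)$.
\end{assumption}

\begin{assumption}[Bounded shadow limit]\label{A2}
The data $\mathbf u^0,v^0$ are bounded, and the solution $(\mathbf u,v)$ of \eqref{shadow} exists and is bounded on $\Omega\times[0,\infty)$.
\end{assumption}

Together, these are Assumptions 1 and 2 of \cite{KMM}. We have made explicit that the Lipschitz constant of $\nabla\mathbf h$ is uniform in time, as is used in the proof of \cite[Lemma 4.1]{KMM}.

Let $\mathbf J(x,t)=\nabla\mathbf h(\mathbf u(x,t),v(t),x,t)$ and $\mathbf D_0=\mathrm{diag}(\mathbf D,0)$. Let $\mathbf P:L^q(\Omega)^{m+1}\to X_q$ replace the last component by its mean. The linearized shadow system is
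\begin{equation}\label{lin}
\partial_t\bm\xi=\mathbf D_0\Delta\bm\xi+\mathbf L(t)\bm\xi,\qquad \mathbf L(t)\bm\xi=\mathbf P\big(\mathbf J(\cdot,t)\bm\xi\big).
\end{equation}
Its evolution operators are denoted by $\mathbf W(t,s)$.

\begin{assumption}[Stability of the linearized shadow system]\label{A3}
There are $p\in[1,\infty]$, $M\ge1$ and $\sigma\ge0$ such that
\[
\|\mathbf W(t,s)\bm\eta\|_p\le M\e^{-\sigma(t-s)}\|\bm\eta\|_p\qquad\text{for all }\bm\eta\in X_p,\ 0\le s\le t.
\]
\end{assumption}

Stability in $X_p$ does not in general imply stability in $X_\infty$. Our approach is to determine the exact loss $\Lambda(T)$ over a time interval of length $T$, and then to work with the norm $\|\cdot\|_\infty+\Lambda(T)\|\cdot\|_p$. In this norm the linear evolution is uniformly bounded, the nonlinear remainder is quadratic, and the finite diffusion of $v_\eps$ acts as a source of size $\eps\Lambda(T)$.

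To define $\Lambda$, let $\theta=1$ for $n=2$ and $\theta=1-2/n$ for $n\ge3$. For $T\ge1$ set
\[
\Gamma(T)=\begin{cases}
1&\text{if }p>n/2\text{ or }\mathbf D=\mathbf 0,\\
(1+\log T)^\theta&\text{if }p=n/2\text{ and }\mathbf D\ne\mathbf 0,\\
T^{\frac n{2p}-1}&\text{if }p<n/2\text{ and }\mathbf D\ne\mathbf 0,
\end{cases}
\qquad
\Lambda(T)=\begin{cases}
1&\text{if }p=\infty\text{ or all }D_i>0,\\
T\,\Gamma(T)&\text{otherwise.}
\end{cases}
\]
Both functions are non-decreasing, and they increase by a bounded factor when $T$ is doubled. For $\eps\le1$ define $T_\eps\ge1$ by
\[
\eps\,T_\eps^2\,\Lambda(T_\eps)=1.
\]
Call $\mathbf D$ \emph{mixed} if it has both zero and positive diagonal entries. There are four cases.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\hline
Case&Conditions&$\Lambda(T)$&Order of $T_\eps$\\
\hline
I&$p=\infty$, or all $D_i>0$&$1$&$\eps^{-1/2}$\\
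II&$\mathbf D=\mathbf 0$ and $p<\infty$, or $\mathbf D$ mixed and $n/2<p<\infty$&$T$&$\eps^{-1/3}$\\
III&$\mathbf D$ mixed and $p=n/2$&$T(1+\log T)^\theta$&$\eps^{-1/3}|\log\eps|^{-\theta/3}$\\
IV&$\mathbf D$ mixed and $p<n/2$&$T^{n/(2p)}$&$\eps^{-2p/(4p+n)}$\\
\hline
\end{tabular}
\end{center}

\subsection*{Error estimates and their optimality}

\begin{theorem}\label{thm:main}
Let Assumptions \ref{A1}--\ref{A3} hold. There are $c,C>0$ such that, whenever $T\ge1$ and $\eps T^2\Lambda(T)\le c$, the solution of \eqref{full} exists on $[0,T]$ and
\begin{equation}\label{est}
\mathcal E_\eps(T)\le C\eps\,T\Lambda(T).
\end{equation}
In the same range,
\begin{align}
\sup_{0\le t\le T}\|(\mathbf u_\eps-\mathbf u)(t)\|_p+\|v_\eps-v-\psi_\eps\|_{L^\infty(\Omega_T)}&\le C\eps T,\label{estp}\\
\|u_{\eps,i}-u_i\|_{L^\infty(\Omega_T)}&\le C\eps T\,\Gamma(T)\qquad\text{if }D_i>0.\label{estdiff}
\end{align}
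If $\sigma>0$, then for all sufficiently small $\eps$ the solution is global and
\begin{equation}\label{estglobal}
\mathcal E_\eps(\infty)\le C\eps.
\end{equation}
\end{theorem}

To compare this with \cite{KMM}, let $T=\eps^{-\ell}$. For $n/2<p<\infty$, Theorem 2.2 of \cite{KMM} gives the error bound $C\eps^{3\ell}$ for small $\ell$. Estimate \eqref{est} gives $C\eps^{1-2\ell}$ for all $\ell<1/3$, and $C\eps^{1-\ell}$ for all $\ell<1/2$ if every component diffuses. The range $p\le n/2$, which contains the Hilbert space case $p=2$ in dimensions $n\ge4$, is excluded there. For $p=\infty$, the bound $C\eps^{1-\ell}$ for $\ell<1/2$ can already be read off from \cite[Proposition 4.4 and Lemma 4.2]{KMM}. In that case our contribution is the endpoint $T=c\eps^{-1/2}$ and its optimality. The global estimate \eqref{estglobal} is proved in \cite[Theorem 2.1]{KMM} for $p=\infty$ only.

Neither the time scale nor the bound \eqref{est} can be improved.

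\begin{theorem}\label{thm:sharp}
Let $\Omega$, $\mathbf D$, $p\in[1,\infty]$ and $\delta\in(0,1)$ be arbitrary. There are $\mathbf f,g$, polynomials of degree at most two in $(\mathbf u,v)$, with the following properties. For zero initial data, the shadow solution vanishes and Assumptions \ref{A1}--\ref{A3} hold with $\sigma=0$. Moreover, there are $c>0$ and $T_0\ge1$ such that, for all sufficiently small $\eps$,
\[
T_{\max}(\eps)\le\delta\,T_\eps\qquad\text{and}\qquad
\mathcal E_\eps(T)\ge c\,\eps\,T\Lambda(T)\quad\text{for }T_0\le T<T_{\max}(\eps).
\]
\end{theorem}

\begin{corollary}
Fix $\Omega$, $\mathbf D$, $p$ and times $T(\eps)\ge1$. Then $\mathcal E_\eps(T(\eps))\to0$ as $\eps\to0$ for every problem satisfying Assumptions \ref{A1}--\ref{A3} if and only if $T(\eps)/T_\eps\to0$.
\end{corollary}

\begin{proof}
If $T(\eps)/T_\eps\to0$, then \eqref{est} applies for small $\eps$ and bounds the error by $C\eps T_\eps\Lambda(T_\eps)=C/T_\eps$. Otherwise, apply Theorem \ref{thm:sharp} with $\delta<\limsup_{\eps\to0}T(\eps)/T_\eps$.
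\end{proof}

Our models for Cases I and II are autonomous. Those for Cases III and IV use the explicit time dependence permitted in \eqref{full}. We do not decide whether autonomous systems admit a longer time scale in these two cases.

\subsection*{Stability in $X_p$ and in $X_\infty$}

Let $I_0=\{i\le m:D_i=0\}$. The \emph{ODE subsystem} of \eqref{lin} is $\partial_t\mathbf z=(J_{ij}(x,t))_{i,j\in I_0}\,\mathbf z$. We denote its fundamental matrix by $\mathbf U(x;t,s)$. Theorem \ref{thm:main} rests on the following linear result.

\begin{theorem}\label{thm:lin}
Let $\mathbf J$ be any bounded measurable matrix function on $\Omega\times[0,\infty)$ such that \eqref{lin} satisfies Assumption \ref{A3}.
\begin{itemize}
\item[(i)] For a.e.\ $x\in\Omega$, all $i,j\in I_0$ and all $0\le s\le t$, we have $|U_{ij}(x;t,s)|\le M\e^{-\sigma(t-s)}$.
\item[(ii)] For all $\bm\eta\in X_\infty$ and $0\le s\le t$,
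\begin{equation}\label{twonorm}
\|\mathbf W(t,s)\bm\eta\|_\infty\le C\e^{-\sigma(t-s)}\big(\|\bm\eta\|_\infty+\Lambda(1+t-s)\|\bm\eta\|_p\big).
\end{equation}
The constant depends only on $\Omega,\mathbf D,p,M,\sigma$ and a bound for $\mathbf J$.
\item[(iii)] If $\sigma>0$, then \eqref{lin} is uniformly exponentially stable in every $X_q$, $1\le q\le\infty$, with every exponent in $(0,\sigma)$.
\end{itemize}
\end{theorem}

Part (i) says that Assumption 4 of \cite{KMM} follows from Assumption 3. The implication was shown there for stationary and for dissipative problems and was left open in general. For time-independent reaction-diffusion-ODE operators, growth bounds in $L^\infty$ are obtained by spectral methods in \cite{KMMu}.

\begin{remark}\label{rem:mu}
If $\sigma=0$ but the ODE subsystem is uniformly exponentially stable in $L^\infty$, then \eqref{twonorm} and Theorem \ref{thm:main} hold with $\Lambda\equiv1$, for every $p$. This is included in the proofs below.
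\end{remark}

\section{Well-posedness and preliminary results}\label{sec:prelim}

\subsection{Reaction-diffusion-ODE problem and shadow problem}

Let $(S(t))_{t\ge0}$ be the Neumann heat semigroup on $\Omega$. A \emph{mild solution} of \eqref{full} or \eqref{shadow} is a measurable function, bounded on compact time intervals, each component $z$ of which satisfies
\begin{equation}\label{mild}
z(t)=S(dt)z(0)+\int_0^tS(d(t-s))H(s)\dd s.
\end{equation}
Here $d\ge0$ is the diffusion coefficient of the component, $H$ is the corresponding right-hand side, and the integral is taken in $L^1(\Omega)$. For $d=0$, this is an ordinary differential equation for a.e.\ $x$.

Picard iteration gives a unique maximal mild solution, and a solution with finite maximal existence time is unbounded; see \cite[Part II, Theorem 1]{Rothe} and \cite[Section 3]{KMM}. Since $S$ is contractive, \eqref{mild} implies
\[
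\|z(t')\|_\infty\le\|z(t)\|_\infty+\int_t^{t'}\|H(s)\|_\infty\dd s\qquad(t\le t').
\]
Hence $t\mapsto\sup_{s\le t}\|z(s)\|_\infty$ is continuous. The same holds for vectors of such functions, and it justifies the continuation arguments below.

\subsection{Linearized shadow problem}

Let $\mathbf S(t)=\mathrm{diag}(S(D_1t),\dots,S(D_mt),1)$. These operators are contractions on every $X_q$, and the operators $\mathbf L(t)$ are bounded on $X_q$ uniformly in $t$ and $q$. Iterating the equation
\[
\bm\xi(t)=\mathbf S(t-s)\bm\eta+\int_s^t\mathbf S(t-r)\mathbf L(r)\bm\xi(r)\dd r
\]
therefore defines $\mathbf W(t,s)\bm\eta=\bm\xi(t)$ consistently on all $X_q$, and
\begin{equation}\label{short}
\|\mathbf W(t,s)\bm\eta\|_q\le\e^{C(t-s)}\|\bm\eta\|_q\qquad(1\le q\le\infty).
\end{equation}
If a bounded measurable source $\mathbf F$ is added in \eqref{lin}, the mild solution is $\mathbf W(t,s)\bm\eta+\int_s^t\mathbf W(t,r)\mathbf F(r)\dd r$.

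\subsection{Mean value correction}

Let $\lambda_1$ be the smallest positive Neumann eigenvalue of $-\Delta$, and put $g_0(t)=g(\mathbf u(\cdot,t),v(t),\cdot,t)$. The correction term of \cite{KMM} is
\begin{equation}\label{psi}
\psi_\eps(t)=S(t/\eps)\big(v^0-\mean{v^0}\big)+\int_0^tS((t-s)/\eps)\big(g_0(s)-\mean{g_0(s)}\big)\dd s.
\end{equation}
It has mean zero. Since $g_0$ is bounded, the decay estimate \eqref{decay} yields
\begin{equation}\label{psiest}
\|\psi_\eps(t)\|_\infty\le C\big(\eps+\e^{-\lambda_1t/\eps}\big).
\end{equation}

\section{Convergence results}\label{sec:conv}

\subsection{The system of errors}

We separate the mean of the fast component from its fluctuation, as in \cite{HaleSakamoto,KMM}. Define
\[
\mathbf w=(\mathbf u_\eps-\mathbf u,\ \mean{v_\eps}-v)\in X_\infty,\qquad \omega=v_\eps-\mean{v_\eps}-\psi_\eps.
\]
Both functions vanish at $t=0$, and $v_\eps-v-\psi_\eps=w_{m+1}+\omega$. With $g_1=g(\mathbf u_\eps,v_\eps,\cdot,\cdot)-g_0$, formulas \eqref{mild} and \eqref{psi} give
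\begin{equation}\label{omega}
\omega(t)=\int_0^tS((t-s)/\eps)\big(g_1(s)-\mean{g_1(s)}\big)\dd s.
\end{equation}

\begin{lemma}\label{lem:err}
Let Assumptions \ref{A1}--\ref{A2} hold, let $\eps\le1$ and $t_1<T_{\max}(\eps)$. Suppose that $\|\mathbf w\|_\infty\le1$ and $\|\omega\|_\infty\le1$ on $[0,t_1]$. Then, on this interval,
\[
\|\omega(t)\|_\infty\le C\eps\qquad\text{and}\qquad \mathbf w(t)=\int_0^t\mathbf W(t,s)\mathbf F(s)\dd s,
\]
where
\begin{equation}\label{Fest}
\|\mathbf F(t)\|_q\le C\big(\eps+\e^{-\lambda_1t/\eps}+\|\mathbf w(t)\|_\infty\|\mathbf w(t)\|_q\big)\qquad(1\le q\le\infty).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{psiest}, the values of $(\mathbf u,v)$, $(\mathbf u_\eps,\mean{v_\eps})$ and $(\mathbf u_\eps,v_\eps)$ lie in a ball independent of $\eps$ and $t_1$. Thus $|g_1|\le C$, and the bound for $\omega$ follows from \eqref{omega} and \eqref{decay}.

Average the second equation of \eqref{full} and subtract \eqref{shadow}. Then $\mathbf w$ solves \eqref{lin} with the source
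\[
\mathbf F=\mathbf P\big[\mathbf h(\mathbf u_\eps,v_\eps)-\mathbf h(\mathbf u_\eps,\mean{v_\eps})\big]
+\mathbf P\big[\mathbf h((\mathbf u,v)+\mathbf w)-\mathbf h(\mathbf u,v)-\mathbf J\mathbf w\big],
\]
where the arguments $x,t$ are suppressed. The first bracket is pointwise bounded by $C|\psi_\eps+\omega|$, and the second by $C|\mathbf w|^2$. This gives \eqref{Fest}.
\end{proof}

\subsection{Error estimates}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $T\ge1$ and $\eps T^2\Lambda(T)\le c$, where $c\le1$ is chosen below. In particular, $\eps\le c$. Set
\[
\|\bm\eta\|_*=\|\bm\eta\|_\infty+\Lambda(T)\|\bm\eta\|_p.
\]
By Assumption \ref{A3} and \eqref{twonorm},
\begin{equation}\label{star}
\|\mathbf W(t,s)\bm\eta\|_*\le C\|\bm\eta\|_*\qquad(0\le s\le t\le T),
\end{equation}
with $C$ independent of $T$. Let $\kappa\in(0,1]$, and let $t_1\le T$, $t_1<T_{\max}(\eps)$, be such that
\begin{equation}\label{boot}
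\|\mathbf w\|_\infty\le\kappa/T\quad\text{and}\quad\|\omega\|_\infty\le1\qquad\text{on }[0,t_1].
\end{equation}
Estimate \eqref{Fest}, used for $q=p$ and $q=\infty$, gives
\[
\|\mathbf F(t)\|_*\le C\Lambda(T)\big(\eps+\e^{-\lambda_1t/\eps}\big)+\frac{C\kappa}T\|\mathbf w(t)\|_*.
\]
By \eqref{star}, the quantity $Y=\sup_{[0,t_1]}\|\mathbf w\|_*$ satisfies $Y\le C_1\eps T\Lambda(T)+C_1\kappa Y$, where $C_1\ge1$ does not depend on $\kappa$ or $c$. We fix $\kappa=1/(2C_1)$ and obtain
\begin{equation}\label{Yest}
Y\le2C_1\eps T\Lambda(T)\le2C_1c/T.
\end{equation}
Moreover, $\|\omega\|_\infty\le C\eps\le Cc$. If $c$ is small, both bounds in \eqref{boot} thus hold with an additional factor $1/2$. By continuity of the running suprema and the blow-up alternative, $T<T_{\max}(\eps)$ and we may take $t_1=T$. Now \eqref{Yest} and the bound for $\omega$ give \eqref{est} and \eqref{estp}.

For \eqref{estdiff}, note that $\|\mathbf w\|_\infty^2\le C\eps\Lambda(T)$ by \eqref{boot} and \eqref{Yest}. The integral of $\|\mathbf F\|_\infty$ over any unit subinterval of $[0,T]$ is therefore at most $C\eps\Lambda(T)\le C\eps T\Gamma(T)$. Together with \eqref{short}, this proves the claim for $t\le1$. For $1\le t\le T$, write
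\[
\mathbf w(t)=\mathbf W(t,t-1)\mathbf w(t-1)+\int_{t-1}^t\mathbf W(t,s)\mathbf F(s)\dd s
\]
and apply Lemma \ref{lem:smooth} below with $R=T$. If $D_i>0$, we find
\[
\|w_i(t)\|_\infty\le C\big(T^{-1}\|\mathbf w(t-1)\|_\infty+\Gamma(T)\|\mathbf w(t-1)\|_p+\eps\Lambda(T)\big)\le C\eps T\Gamma(T).
\]

Finally, let $\sigma>0$. Since $\Lambda$ grows at most polynomially, \eqref{twonorm} implies $\|\mathbf W(t,s)\bm\eta\|_\infty\le C\e^{-\sigma(t-s)/2}\|\bm\eta\|_\infty$. Suppose that $\|\mathbf w\|_\infty\le\kappa\le1$ and $\|\omega\|_\infty\le1$ on $[0,t_1]$. By Lemma \ref{lem:err},
\[
\sup_{[0,t_1]}\|\mathbf w\|_\infty\le C_2\eps+C_2\kappa\sup_{[0,t_1]}\|\mathbf w\|_\infty,
\]
with $C_2\ge1$ independent of $t_1$ and $\kappa$. For $\kappa=1/(2C_2)$ this yields $\|\mathbf w\|_\infty\le2C_2\eps$. If $\eps$ is small, the same continuation argument gives global existence and \eqref{estglobal}.
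\end{proof}

\section{Stability conditions}\label{sec:stab}

This section proves Theorem \ref{thm:lin}. Let $\mathbf Q$ be the projection on $X_q$ which sets the components with index in $I_0$ to zero. It keeps the diffusing components and the last, real-valued one.

\subsection{The ODE subsystem}

A bounded perturbation of the non-diffusing components on a set of small measure has little effect on the other components. Such perturbations let us recover $\mathbf U$ from $\mathbf W$.

\begin{proof}[Proof of Theorem \ref{thm:lin}(i)]
Fix $s<t$ and $i,j\in I_0$. In this proof, constants may depend on $t-s$. For a measurable set $E\subset\Omega$ with $|E|>0$, define $\bm\zeta(r)\in X_\infty$, $s\le r\le t$, by
\[
\zeta_k(r)=U_{kj}(\cdot;r,s)\one_E\quad(k\in I_0),\qquad \zeta_k(r)=0\quad(k\notin I_0).
\]
Then $\partial_r\bm\zeta=(I-\mathbf Q)\mathbf L\bm\zeta$, and $\mathbf S$ acts on $\bm\zeta$ as the identity. The difference $\bm\rho(r)=\mathbf W(r,s)\bm\zeta(s)-\bm\zeta(r)$ therefore satisfies
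\[
\bm\rho(r)=\int_s^r\mathbf S(r-r')\big(\mathbf L\bm\rho+\mathbf Q\mathbf L\bm\zeta\big)(r')\dd r'.
\]
We have $\|\mathbf L\bm\zeta\|_n\le C|E|^{1/n}$. By \eqref{ultra}, the norm of $\mathbf S(\tau)\mathbf Q$ from $X_n$ to $X_\infty$ is at most $C(1+\tau^{-1/2})$, which is integrable at $\tau=0$. Gronwall's inequality gives
\[
\|\bm\rho(t)\|_\infty\le C|E|^{1/n}.
\]
Suppose that $\{x:|U_{ij}(x;t,s)|\ge\gamma\}$ has positive measure, and choose $E$ inside this set. Restricting the $i$-th component of $\mathbf W(t,s)\bm\zeta(s)$ to $E$, we obtain
\[
\big(\gamma-C|E|^{1/n}\big)\|\one_E\|_p\le\|\mathbf W(t,s)\bm\zeta(s)\|_p\le M\e^{-\sigma(t-s)}\|\one_E\|_p.
\]
Dividing by $\|\one_E\|_p$ and letting $|E|\to0$ yields $\gamma\le M\e^{-\sigma(t-s)}$. Since $\mathbf U$ is continuous in $(t,s)$, one exceptional null set serves for all times.
\end{proof}

\subsection{Passage from $X_p$ to $X_\infty$}

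The next lemma does not use any stability. It is a quantitative, time-dependent counterpart of the Ehrling-type inequality employed in \cite{KMMu}.

\begin{lemma}\label{lem:smooth}
For all $s\ge0$, $R\ge1$ and $\bm\eta\in X_\infty$,
\[
\|\mathbf Q\mathbf W(s+1,s)\bm\eta\|_\infty\le C\big(R^{-1}\|\bm\eta\|_\infty+\Gamma(R)\|\bm\eta\|_p\big).
\]
\end{lemma}

\begin{proof}
Let $\bm\xi(t)=\mathbf W(t,s)\bm\eta$. By \eqref{short}, $\|\bm\xi(t)\|_q\le C\|\bm\eta\|_q$ on $[s,s+1]$ for all $q$. In particular $|\xi_{m+1}|\le C\|\bm\eta\|_p$, which settles the case $\mathbf D=\mathbf 0$. Let $D_i>0$ and put $H(\tau)=(\mathbf L\bm\xi)_i(s+1-\tau)$. Then
\[
\xi_i(s+1)=S(D_i)\eta_i+\int_0^{1/R}S(D_i\tau)H(\tau)\dd\tau+\int_{1/R}^1S(D_i\tau)H(\tau)\dd\tau.
\]
By \eqref{ultra} and contractivity, the uniform norms of the three terms are bounded by
\[
C\|\bm\eta\|_p,\qquad CR^{-1}\|\bm\eta\|_\infty,\qquad C\|\bm\eta\|_p\int_{1/R}^1\tau^{-n/(2p)}\dd\tau.
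\]
This proves the lemma unless $p=n/2$ and $n\ge3$.

In the remaining case $p>1$. Let $\mathcal M$ be the Hardy--Littlewood maximal operator, applied to functions extended by zero. By \eqref{maximal} and the integral equation for $\bm\xi$,
\[
|\xi_k(\cdot,t)|\le C\mathcal M\eta_k+C\int_s^{s+1}\mathcal M\big[(\mathbf L\bm\xi)_k(r)\big]\dd r\qquad(k\le m,\ s\le t\le s+1).
\]
The right-hand side does not depend on $t$, and $\mathcal M$ is bounded on $L^p$. Hence $|H(x,\tau)|\le H^*(x)$ for a function with $\|H^*\|_p\le C\|\bm\eta\|_p$. The Gaussian bound \eqref{gauss} for the heat kernel gives
\[
\int_{1/R}^1K_{D_i\tau}(x,x')\dd\tau\le C\min\big\{R^{n/2-1},|x-x'|^{2-n}\big\}.
\]
The exponent conjugate to $p$ is $n/(n-2)$. By H\"older's inequality, the third term is thus bounded by
\[
C\Big(\int_\Omega\min\big\{R^{n/2},|x-x'|^{-n}\big\}\dd x'\Big)^{1-2/n}\|H^*\|_p\le C(1+\log R)^{1-2/n}\|\bm\eta\|_p.\qedhere
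\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}(ii)]
There is nothing to prove for $p=\infty$. Replacing $\mathbf J$ by $\mathbf J+\sigma I$, we may assume $\sigma=0$. Fix $s\ge0$ and $T\ge1$. Let $\bm\xi(t)=\mathbf W(t,s)\bm\eta$ and $Z=\sup_{[s,s+T]}\|\bm\xi\|_\infty$, which is finite by \eqref{short}.

On $[s,s+1]$ we have $\|\bm\xi\|_\infty\le C\|\bm\eta\|_\infty$. For $s+1\le t\le s+T$, Lemma \ref{lem:smooth}, applied to $\bm\xi(t-1)$, and Assumption \ref{A3} give
\[
\|\mathbf Q\bm\xi(t)\|_\infty\le C\big(Z/R+\Gamma(R)\|\bm\eta\|_p\big).
\]
The other components solve the ODE subsystem with a source bounded by $C\|\mathbf Q\bm\xi\|_\infty$. By part (i),
\begin{equation}\label{odepart}
\|(I-\mathbf Q)\bm\xi(t)\|_\infty\le C\|\bm\eta\|_\infty+C\int_s^t\|\mathbf Q\bm\xi(r)\|_\infty\dd r.
\end{equation}
Combining these bounds, we find $C_3\ge1$ such that
\begin{equation}\label{absorb}
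Z\le C_3\|\bm\eta\|_\infty+C_3T\big(Z/R+\Gamma(R)\|\bm\eta\|_p\big)\qquad\text{for all }R\ge1.
\end{equation}
The choice $R=2C_3T$ gives $Z\le C(\|\bm\eta\|_\infty+T\Gamma(T)\|\bm\eta\|_p)$. With $T=1+t-s$, this is \eqref{twonorm} in Cases II--IV.

If all $D_i>0$, then \eqref{odepart} is not needed, and \eqref{absorb} holds without the factor $T$. The same is true if the ODE subsystem is exponentially stable, since the integral in \eqref{odepart} then carries a weight $\e^{-\mu(t-r)}$ with $\mu>0$. In both situations $R=2C_3$ gives $Z\le C\|\bm\eta\|_\infty$. This covers Case I and Remark \ref{rem:mu}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lin}(iii)]
For $q=\infty$ the claim follows from (ii). For $q=1$ we use the pairing $\sum_{i\le m}\mean{\xi_i\eta_i}+\xi_{m+1}\eta_{m+1}$. The operators $\mathbf S(t)$ are symmetric for this pairing, and the adjoint of $\mathbf L(t)$ is obtained by transposing $\mathbf J$.

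Fix $t>0$. Consider \eqref{lin} with the matrix $\mathbf J(x,t-r)^T$ at times $r\le t$ and the matrix $-\sigma I$ afterwards. By the iteration defining $\mathbf W$, its evolution operator from $r_1$ to $r_2\le t$ is the adjoint of $\mathbf W(t-r_1,t-r_2)$. Hence the new system satisfies Assumption \ref{A3} with the exponent conjugate to $p$, the same $\sigma$, and a constant independent of $t$. Applying (ii) to it and using duality, we get $\|\mathbf W(t,s)\bm\eta\|_1\le C_{\sigma'}\e^{-\sigma'(t-s)}\|\bm\eta\|_1$ for each $\sigma'<\sigma$. The Riesz--Thorin theorem gives the remaining exponents.
\end{proof}

\section{Model examples}\label{sec:models}

We prove Theorem \ref{thm:sharp} with three models. After a translation, $0\in\Omega$. Let $\phi$ be a Neumann eigenfunction for $\lambda_1$, normalized by $\mean{\phi^2}=\lambda_1$. It has mean zero and is bounded by \eqref{ultra}. The initial data are zero, and $f_i=-u_i$ for every component not mentioned explicitly. Each model contains a parameter $A\ge1$, which does not enter the linearization and is chosen according to $\delta$.

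In all three models, $\mathbf f$ vanishes at the origin and $g$ agrees with $\phi(x)(1+v)$ to first order. Consequently, the shadow solution is zero, the last equation of \eqref{lin} is $\xi_{m+1}'=0$, and
\begin{equation}\label{psiex}
\psi_\eps(t)=\eps\lambda_1^{-1}\big(1-\e^{-\lambda_1t/\eps}\big)\phi.
\end{equation}
The nonlinearities are polynomials with uniformly bounded coefficients, so Assumptions \ref{A1}--\ref{A2} hold. The idea of using an eigenfunction as a coefficient, in order to couple the fluctuation of $v_\eps$ to its mean, appears in \cite[Section 6.1]{KMM}.

\subsection{A scalar model: Case I}

Let $g=\phi(x)(1+v)+Av^2$. Then $\mathbf W(t,s)$ is a contraction on every $X_q$.

Let $\mu_\eps$ be the largest eigenvalue of $\eps^{-1}\Delta+\phi$, with eigenfunction $\chi\ge0$ normalized by $\mean\chi=1$. Inserting $1+\eps\phi/\lambda_1$ into the Rayleigh quotient gives
\[
\mu_\eps\ge\frac{2\eps-\eps+O(\eps^2)}{1+O(\eps^2)}\ge\frac\eps2
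\]
for small $\eps$. Following Kaplan \cite{Kaplan}, we consider $b(t)=\mean{\chi v_\eps(t)}$. Since $\mean{\chi\phi}=\mu_\eps$, Jensen's inequality yields
\[
b'=\mu_\eps(1+b)+A\mean{\chi v_\eps^2}\ge\mu_\eps(1+b)+Ab^2,\qquad b(0)=0.
\]
Thus $b\ge0$ and $b'\ge\eps/2+Ab^2$. As $b\le\|v_\eps\|_\infty$, we conclude from this inequality and \eqref{psiex} that
\[
T_{\max}(\eps)\le\pi(2A\eps)^{-1/2},\qquad \mathcal E_\eps(T)\ge\eps T/2-C\eps.
\]
For large $A$, this proves Theorem \ref{thm:sharp} in Case I.

\subsection{A model with a weakly damped ODE: Case II}

From now on, $g=\phi(x)(1+v)$. The equation for $v_\eps$ is linear and decoupled, and its solution drifts slowly away from the shadow solution.

\begin{lemma}\label{lem:drift}
There is $t_0>0$ such that $\|v_\eps(t)-\eps t\|_\infty\le\eps t_0$ for all small $\eps$ and $0\le t\le\eps^{-1/2}$.
\end{lemma}

\begin{proof}
Let $V=\sup_{t\le\eps^{-1/2}}\|v_\eps(t)\|_\infty$. In \eqref{omega} we have $g_1=\phi v_\eps$, so that $\|\omega\|_\infty\le C\eps V$ on this interval. By \eqref{psiex},
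\[
\frac{\mathrm d}{\mathrm dt}\mean{v_\eps}=\mean{\phi(\psi_\eps+\omega)}=\eps\big(1-\e^{-\lambda_1t/\eps}\big)+\mean{\phi\omega}.
\]
Integrating, and using $v_\eps=\mean{v_\eps}+\psi_\eps+\omega$, we get $\|v_\eps(t)-\eps t\|_\infty\le C\eps+C\eps^{1/2}V$. For small $\eps$ this first gives $V\le2\eps^{1/2}$, and then the claim.
\end{proof}

In Case II, $p<\infty$ and there is a non-diffusing component $z$. We let it solve
\[
\partial_tz=-a(x)z+v_\eps+Az^2,\qquad a(x)=\frac1{\log(\e+1/|x|)}.
\]
The corresponding component of the linearized shadow system is
\[
\xi(t)=\e^{-a(t-s)}\xi(s)+\frac{1-\e^{-a(t-s)}}a\,\xi_{m+1}.
\]
Since $1/a\in L^p(\Omega)$, Assumption \ref{A3} holds with $\sigma=0$.

The set $E=\{a\le\eps^{1/2}\}$ has positive measure. For a.e.\ $x\in E$ and $t\le\eps^{-1/2}$, $t<T_{\max}(\eps)$, Lemma \ref{lem:drift} gives
\begin{equation}\label{zlow}
z(x,t)\ge\eps\int_0^t\e^{-a(x)(t-s)}(s-t_0)\dd s\ge\eps\Big(\frac{t^2}{2\e}-t_0t\Big)\ge\frac{\eps t^2}6.
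\end{equation}
The last inequality holds for $t\ge T_0$, where $T_0$ depends only on $t_0$.

Let $\eps$ be small, and suppose that the solution exists at $t_1=(A\eps)^{-1/3}$. On $E$ we then have $Az(t_1)\ge1/(6t_1)>2a$. Since $v_\eps\ge0$ on $[t_1,\eps^{-1/2}]$, it follows that $\partial_tz\ge Az^2/2$ there as long as the solution exists. This forces blow-up within a further time $12t_1$. Hence $T_{\max}(\eps)\le13(A\eps)^{-1/3}$ in any case. For large $A$, this bound and \eqref{zlow} prove Theorem \ref{thm:sharp} in Case II.

\subsection{A cascade model: Cases III and IV}

Now $p\le n/2$, so $n\ge2$, and we may assume $D_1>0=D_2$. We write $y,z$ for the first two components. The diffusing component $y$ will transport a profile stored in $z$ to smaller and smaller sets. We use the positive operators
\[
\mathcal K_\tau=\int_0^\tau(\tau-r)\e^{-r}S(D_1r)\dd r,
\]
which increase with $\tau$. Set $G(\rho)=\rho^{2-n}$ for $n\ge3$ and $G(\rho)=\log(1/\rho)$ for $n=2$. By Lemma \ref{lem:green}, there is $r_0\in(0,1/8)$ with $B(0,r_0)\subset\Omega$ such that the kernel of $\mathcal K_\tau$ satisfies
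\begin{equation}\label{green}
k_\tau(x,x')\asymp\tau\,G(|x-x'|)\qquad\text{for }\tau\ge2\text{ and }|x|,|x'|<r_0.
\end{equation}

\begin{lemma}\label{lem:chain}
For every $\tau\ge16$ there are $N\ge1$, disjoint sets $E_0,\dots,E_N\subset\Omega$ of positive measure, bounded functions $\varphi_j$ which are positive on $E_j$ and zero elsewhere, and times $\tau_j\ge j+1$ with $\tau_1+\dots+\tau_N\le\tau$, such that:
\begin{itemize}
\item[(a)] $\|\varphi_j\|_p\le C$ for all $j$, $\ \varphi_0\le C\tau$, and $\varphi_N\ge c_1\Lambda(\tau)$ on $E_N$;
\item[(b)] for $1\le j\le N$ and $\zeta\in L^p(\Omega)$,
\[
\varphi_j\le C\,\mathcal K_{\tau_j}\varphi_{j-1}\quad\text{and}\quad\mathcal K_{\tau_j}\big(\one_{E_{j-1}}|\zeta|\big)\le C\|\zeta\|_p\,\varphi_j\qquad\text{on }E_j.
\]
\end{itemize}
The constants $c_1,C>0$ are independent of $\tau$ and $j$.
\end{lemma}

\begin{proof}
\emph{Case IV.} Here $n\ge3$. Let $r_j=2^{-j}r_0$ and
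\[
E_j=\{\tfrac34r_j<|x|<r_j\},\qquad\varphi_j=2^{jn/p}\one_{E_j},\qquad\tau_j=4^j.
\]
Let $N$ be maximal with $\tau_1+\dots+\tau_N\le\tau$. Then $|E_j|\asymp2^{-jn}$ and $4^N\asymp\tau$, which gives (a). On $E_j\times E_{j-1}$ we have $r_j/2<|x-x'|<3r_j$, so $k_{\tau_j}\asymp2^{jn}$ by \eqref{green}. The first inequality in (b) follows by integration, and the second by H\"older's inequality.

\emph{Case III.} Take $N=1$, $\tau_1=\tau$ and $\rho=r_0\tau^{-1/2}$. Choose $E_1\subset B(0,\rho)$ with $0<|E_1|\le\Lambda(\tau)^{-p}$, and let $\varphi_1=\Lambda(\tau)\one_{E_1}$.

For $n=2$ we have $p=1$. Let $E_0=\{2\rho<|x|<3\rho\}$ and $\varphi_0=\tau\one_{E_0}$. Then $\|\varphi_0\|_1\asymp1$, and $k_\tau\asymp\tau\log\tau\asymp\Lambda(\tau)$ on $E_1\times E_0$. This gives (a) and (b).

For $n\ge3$, let $E_0=\{2\rho<|x|<r_0\}$ and $\varphi_0=(\log\tau)^{-2/n}|x|^{-2}\one_{E_0}$. Since $\int_{E_0}|x|^{-n}\dd x\asymp\log\tau$, property (a) holds. On $E_1\times E_0$ we have $k_\tau(x,x')\asymp\tau|x'|^{2-n}$. Hence, for $x\in E_1$,
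\[
\mathcal K_\tau\varphi_0(x)\asymp\tau(\log\tau)^{1-2/n}\asymp\Lambda(\tau),\qquad
\|k_\tau(x,\cdot)\|_{L^{n/(n-2)}(E_0)}\asymp\Lambda(\tau).
\]
These two relations imply (b).
\end{proof}

The model is
\begin{equation}\label{cascade}
\partial_ty-D_1\Delta y=-y+\gamma z,\qquad\partial_tz=-\alpha z+\beta y+\kappa v_\eps+Az^2,
\end{equation}
with non-negative coefficients $\alpha,\beta,\gamma,\kappa$ which depend on $(x,t)$ but not on $\eps$. They vanish for $t<\tau_*$, where $\tau_*\ge\max\{16,t_0\}$ is fixed below. The rest of the time axis is divided into \emph{blocks} $[\tau,6\tau)$, with $\tau=6^k\tau_*$ and $k\ge0$. In each block we use the objects of Lemma \ref{lem:chain} for that value of $\tau$, and set
\[
\beta_j=\frac{\varphi_j}{\mathcal K_{\tau_j}\varphi_{j-1}}\quad\text{on }E_j,\qquad\beta_j=0\quad\text{elsewhere}.
\]
There are three kinds of phases. In each of them, the coefficients not listed are zero.
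\begin{itemize}
\item \emph{Selection of a set $E$:} $\alpha=\one_{\Omega\setminus E}$.
\item \emph{Loading:} $\kappa=\varphi_0/\tau$.
\item \emph{Transfer $j$:} $\gamma=\one_{E_{j-1}}$ and $\beta=\beta_j$.
\end{itemize}
A block begins with selection of the empty set on $[\tau,2\tau)$ and loading on $[2\tau,3\tau)$. Then \emph{steps} $j=1,\dots,N$ are performed. Step $j$ consists of selection of $E_{j-1}$ followed by transfer $j$, each of duration $\tau_j$. The steps are completed by time $5\tau$, and the remainder of the block is selection of $E_N$. By Lemma \ref{lem:chain}, all coefficients are bounded on $\Omega\times[0,\infty)$.

\begin{proposition}\label{prop:cascade}
If $\tau_*$ is sufficiently large, this model satisfies Assumption \ref{A3} with $\sigma=0$.
\end{proposition}

\begin{proof}
Let $\mathbf V(t,s)$ be the evolution system on $L^p(\Omega)^2$ obtained from \eqref{cascade} by deleting $\kappa v_\eps+Az^2$. Operator norms refer to this space. The number of steps in a block may be unbounded as $\tau\to\infty$, so we must avoid losing a fixed factor in each step.

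\emph{Single phases.} Before $\tau_*$, and during selection and loading, $\mathbf V$ is a positive contraction. During transfer $j$, the function $z$ does not change on $E_{j-1}$. Hence a part of this phase of duration $h\le\tau_j$ maps $(y,z)$ to $(\tilde y,\tilde z)$, where
\begin{equation}\label{transfer}
\begin{aligned}
\tilde y&=\e^{-h}S(D_1h)y+\int_0^h\e^{-r}S(D_1r)(\one_{E_{j-1}}z)\dd r,\\
\tilde z&=z+\beta_j\int_0^h\e^{-r}S(D_1r)y\dd r+\beta_j\mathcal K_h(\one_{E_{j-1}}z).
\end{aligned}
\end{equation}
This map is positive, and its norm is at most $C$ by Lemma \ref{lem:chain}. Denote it by $\mathbf T_j$ when $h=\tau_j$.

\emph{Consecutive steps.} Put $\bm\Pi_j(y,z)=(0,\one_{E_j}z)$. The selection in step $j$ differs from $\bm\Pi_{j-1}$ by an operator of norm at most $\e^{-\tau_j}$. Thus step $j$ acts as $\mathbf Y_j+\mathbf Z_j$, where
\[
\mathbf Y_j=\mathbf T_j\bm\Pi_{j-1},\qquad\|\mathbf Z_j\|\le C\e^{-j}.
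\]
Since $E_{j-1}\cap E_j=\emptyset$, formula \eqref{transfer} gives
\[
\bm\Pi_j\mathbf T_j\bm\Pi_{j-1}(y,z)=(0,R_jz),\qquad R_jz=\beta_j\mathcal K_{\tau_j}(\one_{E_{j-1}}z).
\]
The operator $R_j$ is positive. By the definition of $\beta_j$ and Lemma \ref{lem:chain}(b),
\begin{equation}\label{Rj}
R_j\varphi_{j-1}=\varphi_j,\qquad|R_jz|\le C\|z\|_p\,\varphi_j.
\end{equation}
It follows that $|R_k\cdots R_jz|\le C\|z\|_p\varphi_k$ for all $k\ge j$, with the same constant. For $k>j$ we have $\mathbf Y_k\cdots\mathbf Y_j(y,z)=\mathbf T_k(0,R_{k-1}\cdots R_jz)$. Hence all products of consecutive operators $\mathbf Y_i$ are bounded by a single constant $C_*\ge1$. When a product of steps is expanded, a term with $l$ factors $\mathbf Z_i$ contains at most $l+1$ such products. Therefore
\[
\|(\mathbf Y_k+\mathbf Z_k)\cdots(\mathbf Y_j+\mathbf Z_j)\|\le C_*\prod_{i=j}^k\big(1+C_*\|\mathbf Z_i\|\big)\le C.
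\]

\emph{Blocks.} If $s\le t$ lie in the closure of one block, then $\mathbf V(t,s)$ is composed of at most one product of complete steps, at most two maps \eqref{transfer}, and contractions. So $\|\mathbf V(t,s)\|\le C_0$, where $C_0\ge1$ is independent of the block and of $\tau_*$. The first phase of a block has norm at most $\e^{-\tau}$. We fix $\tau_*$ so that $C_0\e^{-\tau_*}\le1/2$. Then every complete block has norm at most $1/2$, and
\begin{equation}\label{blocks}
\|\mathbf V(t,s)\|\le C_0^2\,2^{-l}\qquad\text{if }[s,t]\text{ contains }l\text{ complete blocks}.
\end{equation}

In the linearized shadow system, $\xi_{m+1}$ is constant and
\[
(\xi_1,\xi_2)(t)=\mathbf V(t,s)(\xi_1,\xi_2)(s)+\xi_{m+1}\int_s^t\mathbf V(t,r)(0,\kappa(\cdot,r))\dd r.
\]
The integral of $\|\kappa\|_p$ over a block equals $\|\varphi_0\|_p\le C$. By \eqref{blocks}, the contributions of the blocks are bounded by a geometric series. This proves Assumption \ref{A3}.
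\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp} in Cases III and IV]
The solution of \eqref{cascade} satisfies
\[
(y,z)(t)=\int_0^t\mathbf V(t,r)\big(0,\kappa v_\eps+Az^2\big)(r)\dd r.
\]
For small $\eps$ and $t\le\eps^{-1/2}$, the integrand is non-negative by Lemma \ref{lem:drift} and $\tau_*\ge t_0$.

Consider a block with $6\tau\le\eps^{-1/2}$ and $6\tau<T_{\max}(\eps)$. During loading, $v_\eps\ge\eps(2\tau-t_0)\ge\eps\tau$, so that $z(3\tau)\ge\eps\tau\varphi_0$. By positivity and \eqref{Rj}, we have $z\ge\eps\tau\varphi_j$ at the end of step $j$. Consequently,
\begin{equation}\label{final}
z\ge c_1\eps\tau\Lambda(\tau)\quad\text{and}\quad\partial_tz=Az^2\qquad\text{on }E_N\times[5\tau,6\tau).
\end{equation}
As $z$ stays bounded up to time $6\tau$, this forces
\begin{equation}\label{necessary}
c_1A\,\eps\tau^2\Lambda(\tau)<1.
\end{equation}

For small $\eps$ there is a block with $\delta T_\eps/36<\tau\le\delta T_\eps/6$. It satisfies $6\tau\le T_\eps\le\eps^{-1/2}$. The definition of $T_\eps$ and the doubling property of $\Lambda$ give $\eps\tau^2\Lambda(\tau)\ge c_\delta>0$, with $c_\delta$ independent of $\eps$ and $A$. If $A\ge1/(c_1c_\delta)$, then \eqref{necessary} fails for this block. Hence $T_{\max}(\eps)\le6\tau\le\delta T_\eps$.

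Finally, let $6\tau_*\le T<T_{\max}(\eps)$ and choose the block with $6\tau\le T<36\tau$. Then \eqref{final} yields $\mathcal E_\eps(T)\ge c_1\eps\tau\Lambda(\tau)\ge c\,\eps T\Lambda(T)$.
\end{proof}

\begin{remark}
The models also show that the factor $\Lambda$ in \eqref{twonorm} is optimal. For $\bm\eta=(\mathbf 0,1)$ we have $\|\mathbf W(t,0)\bm\eta\|_\infty\ge t$ in Case II, and $\|\mathbf W(5\tau,0)\bm\eta\|_\infty\ge c_1\Lambda(\tau)$ for every block in Cases III and IV.
\end{remark}

\begin{remark}
Assuming global existence for \eqref{full} would not lengthen the time scale. Replace the square in each model by a smooth, compactly supported function which agrees with it on $[-1,1]$. The solutions are then global. They coincide with those above as long as the squared component has modulus at most one, so $\mathcal E_\eps(\delta T_\eps)\ge1/2$ for small $\eps$.
\end{remark}

\begin{appendices}

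\section{Parabolic theory}

The Neumann heat semigroup on a bounded Lipschitz domain has a symmetric kernel $K_t(x,x')\ge0$ with $\int_\Omega K_t(x,x')\dd x'=1$. It is therefore positive, preserves means, and is contractive on every $L^q(\Omega)$. By \cite[Theorem 3.2.9]{Davies},
\begin{equation}\label{gauss}
K_t(x,x')\le C\max\{1,t^{-n/2}\}\,\e^{-c|x-x'|^2/t}\qquad(t>0).
\end{equation}
We use three standard consequences:
\begin{align}
\|S(t)z\|_\infty&\le C\big(1+t^{-n/(2q)}\big)\|z\|_q&&\text{for }1\le q\le\infty,\ t>0,\label{ultra}\\
\|S(t)z\|_\infty&\le C\e^{-\lambda_1t}\|z\|_\infty&&\text{if }\mean z=0,\ t\ge0,\label{decay}\\
|S(t)z|&\le C\,\mathcal Mz\quad\text{a.e.\ in }\Omega&&\text{for }t\ge0.\label{maximal}
\end{align}
The first follows by interpolation. The second follows from contractivity for $t\le1$, and from $\|S(t)z\|_\infty\le C\|S(t-1)z\|_2$ and the spectral theorem for $t\ge1$. For $0<t\le1$, the third is the maximal function bound for radially decreasing kernels \cite[Ch.\ III, \S2]{Stein}. For $t=0$ it follows from Lebesgue's differentiation theorem, and for $t\ge1$ from the inequality $\|z\|_1\le C\mathcal Mz$ on the bounded set $\Omega$.

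The Neumann kernel dominates the Dirichlet heat kernel of every ball contained in $\Omega$, see \cite[Ch.\ 4]{Ouhabaz}. The latter kernel is continuous and strictly positive in the interior of the ball. Scaling thus gives
\begin{equation}\label{lower}
K_t(x,x')\ge c\,t^{-n/2}\qquad\text{if }|x-x'|\le\sqrt t\text{ and }B(x,2\sqrt t)\subset\Omega.
\end{equation}

\begin{lemma}\label{lem:green}
Let $n\ge2$, $0\in\Omega$ and $D_1>0$. Then \eqref{green} holds if $r_0>0$ is sufficiently small.
\end{lemma}

\begin{proof}
Put $\rho=|x-x'|<2r_0<1/4$. By \eqref{gauss},
\[
k_\tau(x,x')\le\tau\int_0^\infty\e^{-r}K_{D_1r}(x,x')\dd r\le C\tau\Big(1+\int_0^1t^{-n/2}\e^{-c\rho^2/t}\dd t\Big)\le C\tau G(\rho).
\]
For the lower bound, fix $R_0>0$ with $B(0,3R_0)\subset\Omega$ and $R_0^2\le D_1$, and let $r_0<R_0/4$. If $\rho^2\le D_1r\le R_0^2$, then \eqref{lower} applies with $t=D_1r$. Moreover $r\le1$, so that $(\tau-r)\e^{-r}\ge\tau/(2\e)$. Hence
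\[
k_\tau(x,x')\ge c\tau\int_{\rho^2}^{R_0^2}t^{-n/2}\dd t\ge c\tau G(\rho).\qedhere
\]
\end{proof}

\end{appendices}

\end{document}
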